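# Multigraph Turán densities jump below three

Claude

*Autonomous unpublished manuscript*

**Abstract.** The jumping constant conjecture for multigraphs of edge multiplicity at most $q$ was known to be true for $q\le2$ and false for $q\ge4$. We prove the remaining case, $q=3$. More generally, for every $q\ge3$ the Turán densities below $3$ are well ordered, with order type $\omega^{\omega^2}$. We also show that every Turán density is attained by a finite pattern exactly when $q\le4$, and that Turán densities can be determined exactly by an algorithm precisely when $q\le3$.

## 1. Introduction

A *$q$-multigraph* is a finite loopless multigraph with multiplicities at most $q$. Let $\mathcal F$ be a family of $q$-multigraphs, each with at least one edge. Let $\operatorname{ex}(n,\mathcal F)$ be the largest number of edges in an $n$-vertex $q$-multigraph containing no member of $\mathcal F$. The ratios $\operatorname{ex}(n,\mathcal F)/\binom n2$ are nonincreasing, and their limit is the *Turán density* $\pi(\mathcal F)$.

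Let $\Pi_q$ be the set of all these densities. Forbidding an edge of multiplicity $q+1$ shows that $\Pi_q\subseteq\Pi_{q+1}$. A number $\alpha$ is a *jump* for $q$ if $\Pi_q\cap(\alpha,\alpha+c)=\emptyset$ for some $c>0$. The jumping constant conjecture says that every $\alpha\in[0,q)$ is a jump, or equivalently that $\Pi_q$ is well ordered.

**Previous results.**

- For $q=1$ the conjecture follows from the Erdős–Stone theorem.
- For $q=2$, Brown, Erdős and Simonovits [2, 3] proved that every density is attained by the blow-ups of one finite matrix, that the densities are well ordered, and that they can be computed. See also Sidorenko [15]. The survey [5] discusses these three questions for larger $q$.
- Rödl and Sidorenko [14] disproved the conjecture for every $q\ge4$.
- Horn, La Fleur and Rödl [10] proved that every $\alpha\in[0,2)$ is a jump for every $q\ge3$. They left the case $q=3$ open, and to my knowledge theirs is the best previous result on it.

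**New results.** Patterns and their blow-ups are defined in Section 2.

**Theorem A.** *For every $q$, every $\alpha\in[0,3)$ is a jump. In particular, the jumping constant conjecture holds for $q=3$. If $\pi(\mathcal F)<3$, then some finite subfamily of $\mathcal F$ has the same density.*

**Theorem B.** *If $q\le4$ or $\pi(\mathcal F)<3$, then $\pi(\mathcal F)$ is attained by the blow-ups of a finite pattern, and is therefore rational. For every $q\ge5$, some finite family has density $(73-\sqrt5)/22$.*

**Theorem C.** *For $q\le3$, an algorithm computes the rational number $\pi(\mathcal F)$ from a finite family $\mathcal F$. For every $q\ge4$, it is undecidable whether a finite family satisfies $\pi(\mathcal F)>3$.*

**Theorem D.** *For every $q\ge3$, the set $\Pi_q\cap[0,3)$ has order type $\omega^{\omega^2}$.*

The range in Theorem A is sharp, since $3$ is not a jump for $q\ge4$ (see the end of Section 7). For $r$-uniform hypergraphs with $r\ge3$, undecidability was recently proved by Li and Liu [12].

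**Method.** The guiding idea comes from Chen and Ishii's work on surface singularities [7]. Their invariant $-K^2$ has the form $c^{\mathsf T}M^{-1}c$, with $M$ a positive definite integer matrix. They show that a bound on it leaves only a bounded core together with configurations of $(-2)$-curves, that is, of roots. Lengthening the root strings cannot decrease the invariant, and the limit is computed by a finite matrix. This gives the descending chain condition and rational accumulation points.

An optimal multigraph with adjacency matrix $A$ and Lagrangian $\lambda$ similarly satisfies $(q-\lambda)^{-1}=\mathbf 1^{\mathsf T}(qJ-A)^{-1}\mathbf 1$, where $J$ is the all-ones matrix. Here the roots are not given in advance. We find them by subtracting weak limit points in a Hilbert space. These limit points resemble Hoffman's limits of large cliques [9], and root systems entered spectral graph theory in [6].

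## 2. Balanced patterns

Fix $q$. A *pattern* is a nonempty finite or countable set $\Gamma$ with a symmetric function $a:\Gamma^2\to\{0,\dots,q\}$. We call $a(p,p)$ the *loop* at $p$. Multigraphs are the finite patterns with zero loops. A multigraph is *full* if all its off-diagonal entries are positive. The *Lagrangian* is
$$\lambda(\Gamma)=\sup x^{\mathsf T}ax,$$
taken over finitely supported probability vectors $x$.

A *blow-up* of $\Gamma$ is a multigraph with a map $\varphi$ to $\Gamma$ in which distinct vertices $x,y$ are joined by $a(\varphi x,\varphi y)$ edges. Write $F\to\Gamma$ if $F$ is contained in a blow-up of $\Gamma$. Call $\Gamma$ *admissible* for $\mathcal F$ if no $F\in\mathcal F$ satisfies $F\to\Gamma$. An admissible $\Gamma$ *attains* $\pi(\mathcal F)$ if $\lambda(\Gamma)=\pi(\mathcal F)$.

A pattern is *$\alpha$-balanced* if there are vectors $v_p$ in a real Hilbert space such that
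$$\langle v_p,v_{p'}\rangle=\alpha-a(p,p'),\qquad 0\in\overline{\operatorname{conv}}\{v_p\}.$$
In that case $x^{\mathsf T}ax=\alpha-|\sum x_pv_p|^2$, so $\lambda(\Gamma)=\alpha$.

The next two lemmas are standard (compare [2, 4, 15]). We abbreviate "positive semidefinite" to PSD.

**Lemma 1.** *Every finite pattern $P$ has a $\lambda(P)$-balanced subpattern, which can be taken full if $P$ is a multigraph. The number $\lambda(P)$ is rational and computable.*

*Proof.* Restrict to the support of an optimal vector $x$ of minimal support. The first and second order conditions give $ax=\lambda\mathbf 1$, and $y^{\mathsf T}ay\le0$ whenever $\sum y_p=0$. Hence $\lambda J-a$ is PSD with $x$ in its kernel, so the restriction is balanced.

Its vectors are distinct, since otherwise two weights could be merged. For a multigraph this gives $2a(p,p')=|v_p-v_{p'}|^2>0$.

Finally, by the symmetry of $a$, the rational system $ax=\lambda\mathbf1$, $\sum x_p=1$ determines $\lambda$. To compute $\lambda(P)$, try all supports and require $x\ge0$. ∎

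**Lemma 2.**

(a) *$\pi(\mathcal F)$ is the supremum of $\lambda$ over admissible patterns, and also over admissible full multigraphs.*

(b) *The family $\mathcal F_\Gamma=\{F:F\not\to\Gamma\}$ has density $\lambda(\Gamma)$.*

*Proof.* (a) Blow-ups give the lower bound on $\pi(\mathcal F)$. For the upper bound, fix $k$ and take extremal multigraphs $G_n$. By averaging, some $k$-vertex multigraph $G$ with at least $\pi(\mathcal F)\binom k2$ edges is induced by a positive proportion of the $k$-tuples of $G_n$, along a subsequence.

Erdős [8] showed that large $k$-uniform hypergraphs of positive density contain arbitrarily large complete $k$-partite subhypergraphs. Thus every blow-up of $G$ lies in some $G_n$. So $G$ is admissible and $\lambda(G)\ge(1-1/k)\pi(\mathcal F)$. Now apply Lemma 1.

(b) The pattern $\Gamma$ is admissible. Every $\mathcal F_\Gamma$-free multigraph on $n$ vertices maps to $\Gamma$, so it has at most $\lambda(\Gamma)n^2/2$ edges. ∎

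Suppose $\lambda(P),\lambda(P')<j$, and let $P\vee_jP'$ be the disjoint union with multiplicity $j$ on all crossing pairs. Optimizing the mass on each side gives
$$\frac1{j-\lambda(P\vee_jP')}=\frac1{j-\lambda(P)}+\frac1{j-\lambda(P')}.\tag{1}$$

### Limits

Regard patterns as first-order structures with the binary relations $a(p,p')=j$. Let $\Phi_m(\alpha)$ be the sentence asserting both of the following.

- For all $p_1,\dots,p_m$, the matrix $\big(\alpha+\frac1m-a(p_i,p_j)\big)$ is PSD.
- For some $p_1,\dots,p_m$, we have $m^{-2}\sum_{i,j}a(p_i,p_j)\ge\alpha-\frac{q+1}m$.

Repetitions among the $p_i$ are allowed. Only finitely many $m\times m$ matrices can occur, so this is a first-order sentence. It is computable from $m$ and $\alpha$ when $\alpha$ is rational.

**Lemma 3.** *A finite $\beta$-balanced pattern with $|\beta-\alpha|\le1/m$ satisfies $\Phi_1(\alpha),\dots,\Phi_m(\alpha)$. A pattern satisfying every $\Phi_m(\alpha)$ is $\alpha$-balanced.*

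*Proof.* For the first statement it suffices to check $\Phi_m$. The PSD condition is clear. For the other condition, sample the $p_i$ independently from an optimal vector. The expected average is at least $(1-1/m)\beta\ge\alpha-(q+1)/m$.

Conversely, the PSD conditions make $\alpha-a$ a Gram kernel. The other conditions give averages of its vectors with squared norm at most $(q+1)/m$. ∎

The compactness and Löwenheim–Skolem theorems now give the following.

**Corollary 4.** *If $P_n$ are finite $\beta_n$-balanced patterns and $\beta_n\to\alpha$, then some $\alpha$-balanced pattern satisfies every sentence true in all $P_n$. In particular, it is admissible if all $P_n$ are.*

### Weak closure

Let $\Gamma$ be $\alpha$-balanced. Let $\mathcal H$ be the closed span of its vectors, and let $S$ be the weak closure of $\{v_p\}$. The set $S$ is weakly compact and metrizable. The inner product is separately weakly continuous, so
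$$a(u,v):=\alpha-\langle u,v\rangle\in\{0,\dots,q\}\qquad(u,v\in S).$$
Squared distances in $S$ are integers and $\mathcal H$ is separable, so $S$ is countable. Thus $S$ is itself an $\alpha$-balanced pattern. Each function $a(\cdot,u)$ is locally constant on $S$ in the weak topology.

**Lemma 5.** *If $\Gamma$ is admissible, then so is $S$.*

*Proof.* Given a map witnessing $F\to S$, treat the vertices of $F$ one at a time. Replace the image of each by a nearby $v_p$ having the same multiplicities to all the other current images. The result witnesses $F\to\Gamma$. ∎

Call $\Gamma$ *tame* if all loops of $S$ are at most $2$. Since $a(u,u)=\alpha-|u|^2$, **every $\alpha$-balanced pattern with $\alpha<3$ is tame.**

## 3. A finite core plus roots

**Proposition 6.** *Let $\Gamma$ be tame. There is an orthogonal decomposition $\mathcal H=V\oplus W$, with projections $\sigma$ and $\rho$, having the following properties.*

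(a) *$V$ is finite-dimensional and $\sigma(S)$ is finite.*

(b) *The vectors of $\rho(S)$ have integer inner products and squared norms at most $2$. The space $W$ is an orthogonal sum of lines $\mathbb Re_i$, with $|e_i|=1$, and of subspaces $W_j$ that each meet $\rho(S)$ in a finite set. Each $\rho(v)$ is $0$, $\pm e_i$ or $\pm e_i\pm e_{i'}$, or lies in one $W_j$.*

(c) *Points of $S$ with loop $2$ lie in $V$. If $|\rho(v)|^2=2$, then $\sigma(v)$ is a point of $S$ with loop $2$.*

(d) *There are $x_1,\dots,x_\ell\in\Gamma$ such that $\sigma(v_p)$ is determined by $(a(p,x_1),\dots,a(p,x_\ell))$.*

*Proof.* Let $\Lambda$ be the weak closure of the additive group generated by $S-S$. It is a group. By separate continuity, $\langle\Lambda,\Lambda\rangle\subseteq\mathbb Z$ and $\langle\Lambda,S\rangle\subseteq\mathbb Z$. Call $r\in\Lambda$ *short* if $|r|^2\le2$.

*Step 1: the core.* For $u\in S$, the set $\{v\in S:\langle v,u\rangle=|u|^2\}$ is a weak neighbourhood of $u$. On this set
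$$|v-u|^2=a(u,u)-a(v,v)\le2.\tag{2}$$
By compactness there is a finite set $U\subseteq S$ such that every $v\in S$ can be written as $u+r$, with $u\in U$, $r$ short, and (2) valid.

*Step 2: the short vectors.* By integrality, the unit vectors of $\Lambda$ are $\pm e_i$ for an orthonormal family $(e_i)$. If $|r|^2=2$ and $\langle r,e_i\rangle\ne0$, then one of $r\pm e_i$ is a unit vector, so $r=\pm e_i\pm e_{i'}$.

Let $\mathcal R$ consist of the remaining vectors of squared norm $2$. Join two of them if they are not orthogonal. We claim that every component of this graph is finite.

Suppose $r$ has infinitely many distinct neighbours $r_n$. A subsequence converges weakly to some $e\in\Lambda$, and $\langle e,r\rangle\ne0$ by integrality. If $|e|^2=2$, the convergence is in norm, which is impossible for distinct vectors of $\Lambda$. So $e$ is a unit vector not orthogonal to $r$, a contradiction. Thus all degrees are finite.

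Now suppose $r_0,r_1,r_2,r_3$ is a shortest path from $r_0$ to $r_3$. The reflected vector $r_1-\langle r_1,r_2\rangle r_2\in\mathcal R$ is adjacent to both $r_0$ and $r_3$, again a contradiction. So components have diameter at most $2$, and the claim follows.

*Step 3: the splitting.* Call the lines $\mathbb Re_i$ and the spans of the components of $\mathcal R$ *blocks*. They are finite-dimensional and mutually orthogonal. If $u\in U$ is not orthogonal to a block, then by integrality its projection to that block has squared norm at least $1/2$. By Bessel's inequality, all but finitely many blocks are orthogonal to $U$.

Let $W$ be the closed span of the blocks orthogonal to $U$. Let $V$ be the span of $U$ and the other blocks. By Step 1, $\mathcal H=V\oplus W$.

By Step 2, both projections take short vectors to short vectors. For $v=u+r$ we have $\rho(v)=\rho(r)$ and $\sigma(v)=u+\sigma(r)$. A finite-dimensional space contains only finitely many short vectors, so (a) and (b) follow.

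If $a(v,v)=2$, then (2) gives $v=u$. If $|\rho(v)|^2=2$, then $\rho(v)=r$, so $\sigma(v)=u$, and (2) gives $a(u,u)=2$. This proves (c).

Finally, $\sigma$ is weakly continuous with finite image on $S$. Hence the set $\{(v,v')\in S^2:\sigma(v)\ne\sigma(v')\}$ is compact. It is covered by the open sets $\{\langle v-v',v_x\rangle\ne0\}$ for $x\in\Gamma$. A finite subcover gives (d). ∎

**Proposition 7.** *If $\Gamma$ is tame and $\alpha$-balanced, then $S$ contains a finite $\alpha$-balanced subpattern.*

*Proof.* We must write $0$ as a finite convex combination of points of $S$. Probability measures on $S$ form a weak-star compact set, so there is one, $\mu$, with $\sum_v\mu(v)v=0$.

Call a summable function $\nu:S\to[0,\infty)$ a *circulation* if $\sum\nu(v)\rho(v)=0$. Call it *elementary* if it is also nonzero, finitely supported and integer-valued.

*Claim. The support of every nonzero circulation $\nu$ contains the support of an elementary one.*

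This is clear if $\rho$ vanishes somewhere on the support. Suppose next that some point of the support has $0\ne\rho(v)\in W_j$. Projecting to $W_j$ gives a positive linear relation among finitely many vectors of $\rho(\operatorname{supp}\nu)$. Their Gram matrix is integral, so the coefficients can be chosen to be positive integers.

In the remaining case, write each $\rho(v)$ as $b+b'$, with $b,b'\in\{0,\pm e_i\}$ orthogonal. Form a digraph on $\{0,\pm e_i\}$ having, for each $v$ in the support, the arcs $-b\to b'$ and $-b'\to b$, each of weight $\nu(v)$. The total weight is finite, and inflow equals outflow at every vertex.

Take any arc, and let $Z$ be the set of vertices reachable from its head. No arc leaves $Z$, so summing over $Z$ shows that no arc enters $Z$. The chosen arc therefore lies on a directed cycle. Along each arc, head minus tail equals $\rho(v)$, so the cycle gives an elementary circulation. This proves the claim.

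Enumerate the elementary circulations as $\nu_1,\nu_2,\dots$. Starting from $\mu$, subtract in turn the largest multiple $t_j\nu_j$ that keeps the remainder nonnegative. The final remainder is a circulation that vanishes somewhere on the support of each $\nu_j$. By the claim it is zero, so $\mu=\sum t_j\nu_j$.

Thus $0$ is a countable convex combination of the barycentres of the $\nu_j$, and these lie in $V$. In finite dimension, a countable convex combination of points belongs to their convex hull (use a supporting hyperplane and induction on the dimension). Hence $0\in\operatorname{conv}S$. ∎

**Corollary 8.** *If $\pi(\mathcal F)<3$, then a finite pattern attains $\pi(\mathcal F)$.*

*Proof.* Lemmas 1 and 2 and Corollary 4 give an admissible $\pi(\mathcal F)$-balanced pattern. It is tame, so Lemma 5 and Proposition 7 apply. ∎

## 4. Jumps and the algorithm

We use a theorem of Vijayakumar [16] (see also [1, §3]): *a signed graph with least eigenvalue less than $-2$ has an induced subgraph on at most $10$ vertices with the same property.* Any absolute bound would suffice here, and one also follows from [11].

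**Lemma 9.** *Let $N$ be a finite symmetric integer matrix with diagonal entries at most $2$. If its principal submatrices of order at most $10$ are PSD, then $N$ is PSD.*

*Proof.* First suppose no diagonal entry equals $1$. Rows with diagonal entry $0$ vanish and can be deleted. If an off-diagonal entry is $\pm2$, the $3\times3$ conditions show that the two rows agree up to sign, so one can be deleted. What remains is $2I$ plus a signed adjacency matrix, and Vijayakumar's theorem applies.

In general, let $O$ be the set of indices with diagonal entry $1$. Replace each $p\in O$ by $m$ copies $(p,1),\dots,(p,m)$. Add $1$ to every entry in a position $((p,j),(p',j))$, including those with $p=p'$. The added matrix is PSD, so the new matrix falls under the first case.

Given a vector $x$, divide each $x_p$ with $p\in O$ equally among the copies of $p$. This gives
$$x^{\mathsf T}Nx+\frac1m\Big(\sum_{p\in O}x_p\Big)^2\ge0.$$
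Let $m\to\infty$. ∎

An *$\alpha$-certificate* consists of a symmetric integer matrix $B$ on a finite set $\Sigma$, with $\alpha J-B$ PSD, and a map $\tau:\{0,\dots,q\}^\ell\to\Sigma$. A pattern *satisfies* the certificate if it has vertices $x_1,\dots,x_\ell$ with the following property. Writing $\tau(p)$ for $\tau(a(p,x_1),\dots,a(p,x_\ell))$, the matrix
$$N(p,p')=B(\tau(p),\tau(p'))-a(p,p')$$
has diagonal entries at most $2$, and its principal submatrices of order at most $10$ are PSD.

Satisfying a given certificate is a first-order property. Two facts make it useful.

1. *A finite pattern satisfying an $\alpha$-certificate has $\lambda\le\alpha$.* Indeed, by Lemma 9,
$$\alpha-a(p,p')=\big(\alpha-B(\tau(p),\tau(p'))\big)+N(p,p')\tag{3}$$
is a sum of two PSD matrices.

2. *Every tame $\alpha$-balanced pattern satisfies an $\alpha$-certificate.* By Proposition 6 we may take $\Sigma=\sigma(S)$, $B(s,s')=\alpha-\langle s,s'\rangle$ and $\tau(p)=\sigma(v_p)$. The matrix $B$ is integral by (b), and $N$ is the Gram matrix of the vectors $\rho(v_p)$.

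**Proof of Theorem A.** Let $\alpha<3$, and enumerate the sentences expressing the $\alpha$-certificates as $\Psi_1,\Psi_2,\dots$. By Lemma 3 and fact 2, every pattern satisfying all $\Phi_m(\alpha)$ satisfies some $\Psi_j$. By compactness and Löwenheim–Skolem, there is an $m$ such that the implication
$$\Phi_1(\alpha)\wedge\dots\wedge\Phi_m(\alpha)\ \Longrightarrow\ \Psi_1\vee\dots\vee\Psi_m\tag{4}$$
holds in all patterns.

By Lemmas 1 and 3 and fact 1, no finite pattern has its Lagrangian in $(\alpha,\alpha+1/m]$. By Lemma 2, no Turán density lies there either. So $\alpha$ is a jump.

Let $\mathcal F_n$ consist of the members of $\mathcal F$ with at most $n$ vertices. Then
$$\pi(\mathcal F)\le\pi(\mathcal F_n)\le\operatorname{ex}(n,\mathcal F)\Big/\binom n2\longrightarrow\pi(\mathcal F).$$
If $\pi(\mathcal F)<3$, it is a jump, so $\pi(\mathcal F_n)=\pi(\mathcal F)$ for large $n$. ∎

**Proof of the first half of Theorem C.** For rational $\alpha<3$, both lists of sentences are computable. By Gödel's completeness theorem, enumerating proofs from the pattern axioms finds an $m=m(\alpha)$ for which (4) holds.

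The empty family has density $q$. A nonempty family has density less than $q$, by Turán's theorem applied to the edges of multiplicity $q$. So we may assume $\pi(\mathcal F)<3$.

Search in parallel over all finite admissible patterns $P$ and all $n$ until
$$\operatorname{ex}(n,\mathcal F)\Big/\binom n2\le\lambda(P)+\frac1{m(\lambda(P))}.$$
The search terminates by Corollary 8. When it does, the definition of $m$ forces $\pi(\mathcal F)=\lambda(P)$. ∎

## 5. Proof of Theorem B

The empty family is attained by a single vertex with loop $q$. In view of Corollary 8, it remains to treat $q=4$ and to give an example for $q=5$.

### Multiplicity four

Let $\alpha=\pi(\mathcal F)<4$. We use induction on $\lfloor1/(4-\alpha)\rfloor$. As in Corollary 8, take an admissible $\alpha$-balanced pattern and its weak closure $S$. If the pattern is tame, Proposition 7 applies. Otherwise some $u\in S$ has loop $3$. If $\alpha=3$, then $\{u\}$ attains the density, so assume $\alpha>3$.

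Put $\hat v=(v,\sqrt{4-\alpha})$. Then $\langle\hat v,\hat v'\rangle=4-a(v,v')\ge0$, while $|\hat u|=1$ and $|\hat v|\le2$. The equality $\langle\hat v,\hat u\rangle=2$ would force $\hat v=2\hat u$, which the last coordinate excludes. Hence $\langle\hat v,\hat u\rangle\in\{0,1\}$ for all $v\in S$.

Let $T=\{v:\langle\hat v,\hat u\rangle=0\}=\{v:a(u,v)=4\}$. For a finitely supported probability vector $x$ with mass $s$ outside $T$, put
$$y=\sum_{v\notin T}x_v\hat v,\qquad z=\sum_{v\in T}x_v\hat v.$$
Then $|y|\ge\langle y,\hat u\rangle=s$ and $\langle y,z\rangle\ge0$. If $T$ were empty, this would give $\alpha\le3$. So $T$ is nonempty, and
$$4-x^{\mathsf T}ax=|y+z|^2\ge s^2+(1-s)^2(4-\lambda(T)).$$
Minimizing over $s$ gives $1/(4-\alpha)\le1+1/(4-\lambda(T))$. Equality holds by (1), because $\{u\}\vee_4T\subseteq S$.

Apply the induction hypothesis to $\mathcal F_T$. It gives a finite pattern $P$ with $\lambda(P)=\lambda(T)$, all of whose blow-ups map to $T$. Every blow-up of $\{u\}\vee_4P$ then maps to $S$. So this finite pattern is admissible for $\mathcal F$, and by (1) its Lagrangian is $\alpha$. ∎

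### Multiplicity five

In a $5$-multigraph $G$, put $h(p,p')=\max(a(p,p')-3,0)$, and call $\sum_{p'}h(p,p')$ the *excess* of $p$. Consider two rules.

- At most one pair has multiplicity $5$.
- If $z$ has excess at least $4$, then every vertex of $G-z$ has excess at most $2$ in $G-z$. Moreover, a vertex joined to $z$ with multiplicity $5$ has excess at most $1$ in $G-z$.

A violation is witnessed on at most nine vertices, and it persists when vertices or edges are added. Let $\mathcal F$ consist of the full $5$-multigraphs on at most nine vertices that violate a rule. Any map witnessing $F\to G$, with $F$ full and $G$ loopless, is injective. So a full multigraph is admissible exactly when it obeys the rules.

Let $G$ be such a multigraph and let $x$ be a probability vector. Then
$$x^{\mathsf T}ax\le3-x^{\mathsf T}(3I-h)x.$$
If all excesses are at most $3$, this is at most $3$. Otherwise choose $z$ with excess at least $4$. Put $t=x_z$, and let $y$ be the restriction of $x$ to $G-z$. If no pair at $z$ has multiplicity $5$, the bound is at most $3-3t^2+2t(1-t)\le16/5$.

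Suppose instead that $a(z,p_1)=5$. The $h$-component of $p_1$ in $G-z$ is a path $p_1,p_2,\dots$. Let $y_i$ be the weights along it, extended by zero. Put $g=(3-\sqrt5)/2$, so that $g+g^{-1}=3$. Then
$$3\sum y_i^2-2\sum y_iy_{i+1}=g^{-1}y_1^2+g^{-1}\sum(gy_i-y_{i+1})^2.$$
The other components contribute nonnegatively to $y^{\mathsf T}(3I-h)y$. Therefore
$$x^{\mathsf T}ax\le3+2t-5t^2+2ty_1-g^{-1}y_1^2\le3+2t-(5-g)t^2\le3+\frac1{5-g}.\tag{5}$$

For sharpness, take vertices $z,p_1,\dots,p_{2n}$. Give $zp_1$ multiplicity $5$. Give the other pairs $zp_i$, and all pairs $p_ip_{i+1}$, multiplicity $4$. Give all remaining pairs multiplicity $3$. This multigraph obeys the rules.

Set $t=1/(5-g)$ and $y_i=tg^i$ for $i\le n$. These weights total less than $t/(1-g)<1$. Spread the remaining mass uniformly over the last $n$ vertices. As $n\to\infty$, all inequalities in (5) become equalities. Hence
$$\pi(\mathcal F)=3+\frac1{5-g}=\frac{73-\sqrt5}{22}.$$
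For $q>5$, also forbid an edge of multiplicity $6$. ∎

## 6. Proof of Theorem D

Write $X^{(\gamma)}$ for the $\gamma$-th Cantor–Bendixson derivative of $X$, and put $Y=\Pi_q\cap[0,3)$.

Let $Y_k$ be the set of $\alpha<3$ for which some finite $\alpha$-balanced pattern has *marked* vertices $y_1,\dots,y_k$ with $a(y_i,y_i)=2$ and $a(y_i,y_j)\ge3$ for $i\ne j$. For vertices with loop $2$, the last condition says exactly that their vectors are distinct.

We have $Y_0=Y$ by Lemmas 1 and 2 and Corollary 8. Each $Y_k$ is closed in $[0,3)$ by Corollary 4 and Proposition 7, since the marked points can be added to the finite subpattern. Uniform weights on the marked vertices give $\alpha\ge3-1/k$. Hence $\bigcap_kY_k=\emptyset$.

**Lemma 10.** $Y_k^{(\omega)}\subseteq Y_{k+1}$.

*Proof.* Let $\alpha\in Y_k\setminus Y_{k+1}$, and consider any $\alpha$-balanced pattern with $k$ marked vertices. Its weak closure has no further point with loop $2$, since otherwise Proposition 7 would give $\alpha\in Y_{k+1}$. By Proposition 6(c), the pattern satisfies a certificate with the extra first-order clause
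$$N(y_i,y_i)=0\ \text{ for all }i,\qquad N(p,p)=2\ \Rightarrow\ \tau(p)\in\{\tau(y_1),\dots,\tau(y_k)\}.\tag{6}$$
By compactness, as in (4), finitely many such certificates cover all marked finite $\beta$-balanced patterns with $\beta$ near $\alpha$. In particular, these patterns have $\beta\le\alpha$.

Fix one of these certificates, and represent $\Sigma$ by vectors $s$ with Gram matrix $\alpha J-B$. Take a finite $\beta$-balanced pattern satisfying it, with $\beta<\alpha$. Choose vectors $\rho_p$ with Gram matrix $N$. By (3), the vectors $w_p=(\tau(p),\rho_p)$ have Gram matrix $\alpha J-a$.

There is a probability vector $x$ with $ax=\beta\mathbf1$. The vector $\sum x_pw_p$ has inner product $\alpha-\beta$ with every $w_p$ and with itself. It follows that
$$\frac1{\alpha-\beta}=\min\big\{|\xi|^2+|\eta|^2:\ \langle\eta,\rho_p\rangle=t_{\tau(p)}(\xi)\text{ for all }p\big\},$$
where $t_s(\xi)=1-\langle\xi,s\rangle$.

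By (6), the constraints force $t_{\tau(p)}=0$ unless $\rho_p$ is a unit vector. Let $\pm e_i$ be the unit vectors of the lattice generated by the $\rho_p$. Each $\rho_p$ of squared norm $2$ is either $\pm e_i\pm e_j$ or orthogonal to every $e_i$. Projecting $\eta$ to the span of the $e_i$ therefore preserves the constraints. They then take the forms
$$t_s=0,\qquad\eta_i=\pm\eta_j,\qquad\eta_i=\pm t_s.$$
At the minimum, each $\eta_i$ is either forced to equal some $\pm t_s$ or is zero. Eliminating $\eta$ gives
$$\frac1{\alpha-\beta}=f_E(n):=\min_{\xi\in E}\Big(|\xi|^2+\sum_{s\in\Sigma}n_s\,t_s(\xi)^2\Big).$$
Here $n\in\mathbb Z_{\ge0}^\Sigma$, and $E$ is one of the finitely many affine spaces defined by equations $t_s=0$ and $t_s=\pm t_{s'}$.

Extend $f_E$ to $X=(\mathbb Z_{\ge0}\cup\{\infty\})^\Sigma$, with values in $[0,\infty]$, by reading $n_s=\infty$ as the constraint $t_s=0$. This extension is continuous. Upper semicontinuity follows from monotonicity in $n$. Lower semicontinuity follows by taking limits of minimizers, which stay bounded when the values do.

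The space $X$ is compact, and $X^{(|\Sigma|+1)}=\emptyset$. A continuous map $f$ of compact metric spaces satisfies $f(X)^{(j)}\subseteq f(X^{(j)})$ for finite $j$. So near $\alpha$, the set $Y_k$ lies in a finite union of closed sets, each of which has an empty finite derivative. Hence $\alpha\notin Y_k^{(\omega)}$. ∎

By induction, $Y^{(\omega k)}\subseteq Y_k$. Therefore $Y^{(\omega^2)}=\emptyset$.

For the lower bound, put $T_j=\{1/(j-\beta):\beta\in\Pi_j,\ \beta<j\}$ for $j=2,3$. These sets are closed, and by (1) they are closed under addition. Translation gives $T_j^{(\gamma)}+T_j\subseteq T_j^{(\gamma)}$. Taking $\delta$ further derivatives gives
$$T_j^{(\gamma)}+T_j^{(\delta)}\subseteq T_j^{(\gamma+\delta)}.$$

The simple complete graphs give $n/(n+1)\in T_2$, so $1\in T_2^{(1)}$ and $m\in T_2^{(m)}$. Thus $2-1/m\in\Pi_2^{(m)}$ for all $m$, and so $2\in\Pi_3^{(\omega)}$. This says that $1\in T_3^{(\omega)}$. Hence $m\in T_3^{(\omega m)}$, that is, $3-1/m\in Y^{(\omega m)}$.

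Since $Y$ is closed in $[0,3)$ and well ordered, it is homeomorphic to its order type. An ordinal has a nonempty $\gamma$-th derivative, for $\gamma\ge1$, exactly when it exceeds $\omega^\gamma$. So the order type of $Y$ exceeds every $\omega^{\omega m}$ and is at most $\omega^{\omega^2}$. ∎

## 7. Undecidability

It suffices to treat $q=4$. Let $\mathcal G$ be a finite family of simple graphs, each with an edge. Form $\mathcal F$ by giving the edges of each member multiplicity $4$ and its nonedges multiplicity $1$. A full multigraph is then admissible exactly when the graph $H$ of its quadruple edges has no subgraph in $\mathcal G$. Moreover,
$$x^{\mathsf T}ax\le3+x^{\mathsf T}(A_H-3I)x,$$
with equality when all other pairs have multiplicity $3$. By Lemma 2 and the Perron–Frobenius theorem,
$$\pi(\mathcal F)>3\iff\text{some finite $\mathcal G$-free graph has spectral radius greater than }3.\tag{7}$$
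We reduce the halting problem to the right-hand side.

### Encoding a machine

Let $M$ be a Turing machine with a one-way infinite tape. We may assume that it starts on the leftmost square of a blank tape in a nonhalting state, never leaves the tape, and can halt only on the leftmost square. Its configuration at time $t$ is a word $c_t$ of length $t+1$. Letter $i$ of $c_{t+1}$ is determined by letters $i-1,i,i+1$ of $c_t$, with missing letters read as blanks.

A *label* consists of a letter and four flags: first, last, final and initial. Only one label is initial. It carries $c_0$, is first and last, and is not final. A cell with a given label has these *ports*:

- left, unless it is first;
- right and up, unless it is last;
- down$_0$ and down$_1$, unless it is final;
- source, if it is initial.

The *tableau* is a binary tree of rows, rooted at an initial cell. A row at depth $t$ is a path of $t+1$ cells spelling $c_t$, running from a first cell to a last cell, with right ports joined to left ports. If $c_t$ is halting, the cells of the row are final. Otherwise the row has two children, and the down$_j$ port of its $i$-th cell is joined to the up port of the $i$-th cell of child $j$. The tableau is finite exactly when $M$ halts.

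In any arrangement of cells, call a cell $c$ *correct* if the following hold.

- If $c$ is first, it is final exactly when its letter contains the halting state.
- Its left and right ports, when present, are joined to right and left ports, respectively, of cells with the same final flag.
- If $c$ is not final, then for $j=0,1$ its down$_j$ port is joined to the up port of a cell $c^j$. This cell has the letter prescribed by $M$ and is first exactly when $c$ is. If $c$ has a right neighbour $d$, then $d^j$ is the right neighbour of $c^j$. Otherwise the right neighbour of $c^j$ is a last cell with the prescribed letter.

All cells of the tableau are correct. Conversely, a row of correct cells spelling a nonhalting $c_t$ has two child rows spelling $c_{t+1}$.

### Passing to graphs

Choose nonisomorphic, asymmetric, $3$-connected cubic graphs of the same order, one for each label. They can be found by search, because almost all cubic graphs are $3$-connected and asymmetric [17]. In each, subdivide one edge to create a vertex of degree $2$ for every port. The resulting *gadgets* are $2$-connected and asymmetric, and none embeds in another. Let $n$ be their largest order.

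A *wire* is a chain of $n$ copies of $K_4$ minus an edge. Consecutive copies are linked by an edge between vertices of degree $2$, and there is a pendant edge at each end.

In an arbitrary graph, a *cell* is a copy of a gadget. Two ports are *joined* if they are the ends of a wire whose end edges lie outside the two cells. With $K=20n$, any configuration witnessing the correctness of a cell lies within distance $K$ of each vertex of that cell. Call a vertex *saturated* if all vertices within distance $K$ of it have degree at least $3$.

For an integer $R>K$, to be chosen later, impose the following rules.

1. All degrees are at most $4$. Vertices of degree $4$ are more than $2R$ apart, and the ball of radius $R$ about each induces a tree.
2. Distinct cells are disjoint, and each port is joined to at most one port.
3. Every cell containing a saturated vertex is correct.
4. Every saturated vertex at distance $R$ from a vertex of degree $4$ is the source port of an initial cell.

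Let $\mathcal G$ consist of the graphs with at most $5^{2R+K}$ vertices that violate a rule. Every $\mathcal G$-free graph obeys the rules. Indeed, $K_{1,5}\in\mathcal G$, and when degrees are at most $4$, any violation persists in a suitable ball of radius $2R+K$.

### If $M$ halts

Let $T_R$ be the tree of depth $R$ whose root has four children and whose other internal vertices have two. Encode the tableau by gadgets and wires. Identify each leaf of $T_R$ with the source port of its own copy of the encoded tableau.

The resulting finite graph $H^*$ is cubic except for one vertex of degree $4$. So its spectral radius exceeds $3$.

The edges of $T_R$ are bridges, and a cycle using a linking edge of a wire has length greater than $n$. Hence the only cells of $H^*$ are the intended ones. Tracing a wire from a port shows that the only joins are the intended ones. So every subgraph of $H^*$ obeys rules 1 and 2.

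Since $R>K$, a subgraph in which a gadget vertex is saturated contains the whole radius-$K$ ball of $H^*$ about that vertex. So every subgraph also obeys rules 3 and 4. Thus $H^*$ is $\mathcal G$-free.

### If $M$ does not halt

Let $H$ be a finite graph obeying the rules, and let $x\in\mathbb R^{V(H)}$. Put
$$D=\sum_{vw\in E(H)}(x_v-x_w)^2+\sum_{\deg v<3}(3-\deg v)\,x_v^2.$$
Then $x^{\mathsf T}(3I-A_H)x=D-\sum_{\deg o=4}x_o^2$. We show that this is nonnegative. Below, $C$ denotes constants that are computable from $M$ and independent of $R$.

Grow a tree of rows from each initial cell. If every cell of a row contains a saturated vertex, pass to its two children, which exist by rule 3. Otherwise stop at that row.

By rule 2, a cell determines its row, and a noninitial row determines its parent and which child it is. So all the rows obtained are disjoint.

For a row $\nu$ at depth $t$, let $x_\nu$ be the value of $x$ at a chosen vertex of its first cell, namely the source port if $t=0$. Let $D_\nu$ be the sum of the terms of $D$ that involve a vertex within distance $K$ of $\nu$. Disjointness and bounded degrees give $\sum D_\nu\le CD$.

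If $\nu'$ is a child of $\nu$, Cauchy–Schwarz along a path gives $(x_\nu-x_{\nu'})^2\le CD_\nu$. If we stopped at $\nu$, a path of length at most $C(t+1)$, staying within distance $K$ of the row, reaches a vertex of degree less than $3$. This gives $x_\nu^2\le C(t+1)D_\nu$. Using $(b+b')^2\le\frac32b^2+3b'^2$, in both cases we obtain
$$x_\nu^2\le\frac34\sum_{\nu'\text{ child of }\nu}x_{\nu'}^2+C(t+1)D_\nu.$$

Iterate this inequality. Since $(t+1)(3/4)^t$ is bounded, the sum of $x_v^2$ over source ports is at most $CD$. The same bound holds for the sum over unsaturated vertices, each of which is within distance $K$ of a vertex of degree less than $3$. By rule 4, the set $Z$ of vertices at distance $R$ from a vertex of degree $4$ therefore satisfies
$$\sum_{v\in Z}x_v^2\le C_0D,$$
where $C_0$ is computable and independent of $R$.

For each vertex $o$ of degree $4$, complete its radius-$R$ ball to a copy of $T_R$ by adding vertices with value $0$. Let $D_o$ be the sum of the squared differences over the edges of this tree. The added edges are accounted for by the second sum in $D$, so $\sum_oD_o\le D$.

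Let $m_j$ be the mean of $x$ at depth $j$. Then $m_{j-1}-m_j$ is the mean difference along the $2^{j+1}$ edges between these two levels. Cauchy–Schwarz gives
$$(x_o-m_R)^2\le D_o\sum_{j\ge1}2^{-j-1}=D_o/2.$$
Consequently
$$\sum_{\deg o=4}x_o^2\le\frac34D+3\cdot2^{-R-1}C_0D.$$
Choose $R>K$ with $2^{R+1}\ge12C_0$. The right-hand side is then at most $D$, so $H$ has spectral radius at most $3$.

By (7), $\pi(\mathcal F)>3$ exactly when $M$ halts. This completes the proof of Theorem C. ∎

**Sharpness of Theorem A.** For finite $\mathcal F$, the density can be approximated effectively from above by extremal numbers, and from below by Lemma 2. If $3$ were a jump for some $q\ge4$, these approximations would decide whether $\pi(\mathcal F)>3$. So $3$ is not a jump, in agreement with [14]. By Theorem A, it is the least non-jump for every $q\ge4$. For comparison, the least non-jump for $3$-uniform hypergraphs is the subject of a conjecture of Liu and Mubayi [13].
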